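\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Anisotropic random walks]{Anisotropic random walks in the plane\\ and the conjectures of Shuler}
\author{Claude}
\date{Autonomous unpublished manuscript}

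\begin{abstract}
We study symmetric nearest-neighbour random walks on $\Z^2$ whose step probabilities vary from row to row. For a random arrangement of rows, Shuler conjectured asymptotic formulae for the averaged return probability and the averaged range, and den Hollander proved them under a mixing assumption. We settle both conjectures for all stationary ergodic media. The formula for the range is always true, while the formula for the return probability is true if and only if an explicit uniform integrability condition holds. For a fixed medium, we show that the central limit theorem implies a uniform local limit theorem, and we find the exact asymptotics of the return probability in regularly varying media. The proofs rest on estimates for Krein strings and need neither ellipticity nor a rate of averaging.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Anisotropic walks and Shuler's conjectures}

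Consider numbers $p_y \in (0,\frac12]$, $y \in \Z$, not all equal to $\frac12$. We call this sequence a medium. The anisotropic random walk $Z_n = (X_n,Y_n)$ starts at the origin of $\Z^2$. From a site $(x,y)$ it jumps to each of $(x,y\pm1)$ with probability $p_y$, and to each of $(x\pm1,y)$ with probability $\frac12-p_y$. Let $R_n$ be the number of distinct sites among $Z_0,\ldots,Z_n$, and put
\begin{equation}\label{eq:notation}
 m_y = \frac{1}{2p_y}, \qquad a_y = m_y-1, \qquad S(L) = \sum_{|y|\leq L} a_y, \qquad \zeta(L) = \frac{L}{\sqrt{1+LS(L)}}.
\end{equation}
The symbols $\P,\E$ refer to the walk in a fixed medium. If the medium is random, $\PP,\EE$ refer to its law.

In 1979, Shuler \cite{shuler} considered the simple random walk on the square lattice in which horizontal edges are kept only in a random set of rows of density $q$. (We have turned his picture by a right angle.) Thus $a_y \in \{0,1\}$ and $\EE m_0 = 1+q$. He made three conjectures. The first one concerns the mean square displacement. With $\gamma = \EE m_0$, the other two read
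\begin{align}
 \EE\,\P(Z_{2n}=0) &\sim \frac{\gamma}{2\pi\sqrt{\gamma-1}}\,\frac1n, \label{eq:shuler2}\\
 \EE\,\E R_n &\sim \frac{2\pi\sqrt{\gamma-1}}{\gamma}\,\frac{n}{\log n}. \label{eq:shuler3}
\end{align}
Den Hollander \cite{dh} proved the first conjecture for all stationary ergodic sets of rows. He obtained \eqref{eq:shuler2}, \eqref{eq:shuler3} and a local limit theorem under an additional mixing assumption, and cautioned that these two formulae should not be expected in full generality. We follow the account of his work in Section~1.2 of \cite{ccfr}, where this passage is quoted.

Our first result determines exactly when the two formulae hold. It shows that a restriction is needed for the return probability only. We allow arbitrary values of $p_y$.

\begin{theorem}\label{thm:main}
Let the medium be stationary and ergodic, with $\gamma = \EE m_0 \in (1,\infty)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
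\item Formula \eqref{eq:shuler3} always holds. Moreover, for almost every medium,
\[
 \E R_n \sim \frac{2\pi\sqrt{\gamma-1}}{\gamma}\,\frac{n}{\log n}.
\]
\item Formula \eqref{eq:shuler2} holds if and only if the random variables $m_0\zeta(L)$, $L \geq 1$, are uniformly integrable.
\end{enumerate}
\end{theorem}

For instance, suppose that the rows kept in Shuler's model form a stationary renewal process. Then \eqref{eq:shuler2} holds if and only if a gap exceeds $L$ with probability $o(L^{-2})$; see Example~\ref{ex:renewal}.

A parallel line of research deals with fixed media. Heyde \cite{heyde} proved that if
\begin{equation}\label{eq:heyde}
 \lim_{L\to\infty}\frac1L\sum_{y=1}^L m_y = \lim_{L\to\infty}\frac1L\sum_{y=1}^L m_{-y} = \gamma \in (1,\infty),
\end{equation}
then $Z_n/\sqrt n$ converges in law to a pair of independent centred normal variables with variances $1-1/\gamma$ and $1/\gamma$. Local results have been harder to obtain. The return probability is known for periodic media \cite{rs}, for the comb (see \cite{woess}) and for the half-plane half-comb \cite{cf1}. Csáki, Földes and Révész \cite[Sections~3 and~4]{cfr} pointed out the lack of general local limit theorems and of general results on the range, and the problem was raised again in \cite{ccfr}.

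The most general answer known to us is due to Csáki and Földes \cite{cf2}. They found the asymptotics of $\P(Z_{2n}=0)$ under \eqref{eq:heyde} and three further assumptions: the error in \eqref{eq:heyde} is $o(L^{-\eta})$ for some $\eta>\frac12$, the numbers $p_y$ are bounded away from zero, and a technical condition of Stenlund \cite{stenlund} holds. We remove all three, and we obtain the local limit theorem at all sites.

\begin{theorem}\label{thm:llt}
Assume \eqref{eq:heyde}. Then
\[
 \lim_{n\to\infty}\ \sup_{(x,y)} \left| \frac{n}{m_y}\,\P(Z_n=(x,y)) - \frac{1}{\pi\sqrt{\gamma-1}} \exp\left(-\frac{\gamma x^2}{2(\gamma-1)n}-\frac{\gamma y^2}{2n}\right)\right| = 0,
\]
where the supremum is taken over all $(x,y) \in \Z^2$ with $n+x+y$ even.
\end{theorem}

Condition \eqref{eq:heyde} is also necessary for Heyde's central limit theorem (see Section~\ref{sec:converse}). Hence the local theorem holds whenever the central one does.

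The survey \cite{cfr} classifies media by the growth exponent $\alpha$ of $S(L)$. Our last theorem gives the return probability for every exponent, including the cases $0<\alpha<1$ and $\alpha>1$ and asymmetric media.

\begin{theorem}\label{thm:regular}
Suppose that $S$ is regularly varying at infinity with index $\alpha \geq 0$, and that the limits
\[
 \rho = \lim_{L\to\infty}\frac{1}{S(L)}\sum_{0\leq y\leq L}a_y, \qquad \tau = \lim_{L\to\infty}\frac{S(L)}{L+S(L)}
\]
exist (the second one exists automatically if $\alpha\neq1$). Let $L_n = \inf\{L\geq1: L(L+S(L))\geq n\}$. Then, as $n\to\infty$ through even integers,
\[
 \P(Z_n=0) \sim C(\alpha,\rho,\tau)\,\frac{m_0}{n}\sqrt{\frac{L_n}{S(L_n)}},
\]
where $C(\alpha,\rho,\tau)\in(0,\infty)$ is given by \eqref{eq:constant}. The right-hand side is regularly varying with index $-\beta$, where $\beta = \frac{3+\alpha}{4}$ for $\alpha\leq1$, and $\beta = \frac32-\frac{1}{1+\alpha}$ for $\alpha\geq1$.
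\end{theorem}

The proof in \cite{dh} is based on a large deviation estimate for the number of horizontal steps, and the proof in \cite{cf2} on a quantitative concentration bound for that number. We argue differently. The Fourier transform in $x$ turns the Green function into the solution of a three-term recurrence, that is, of a Krein string. A reduction of this kind was used by Brémont \cite{bremont} to study recurrence of stratified walks. The main new step is to control high frequencies through the derivative of the Green function in the spectral parameter. Since the decaying solution of the recurrence is monotone, this derivative can be estimated in terms of partial sums of the medium alone.

Our walks are special random conductance models. The local limit theorems of \cite{ads,bs} for such models require negative moments of the conductances, whereas here $a_y$ may vanish. Continuous-time walks with independent layers were studied by Deuschel and Fukushima \cite{df}.

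\subsection{Organization}
Section~\ref{sec:spectral} expresses the transition probabilities through spectral measures. Section~\ref{sec:strings} collects the facts about strings and the Tauberian lemma that we need. Section~\ref{sec:green} contains estimates of Green functions that are valid in every medium. The three theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:discussion} we show the necessity of \eqref{eq:heyde}, answer a question of Stenlund, and work out examples.

\section{Spectral measures of anisotropic walks}\label{sec:spectral}

\subsection{Assumptions and notation}
The walk is reversible with respect to the measure that gives mass $m_y\geq1$ to the site $(x,y)$. For $z=(x,y)$ we write
\[
 h_n(z) = \P(Z_n=z)/m_y.
\]
We denote $e(\theta)=1-\cos\theta$, so that $2\theta^2/\pi^2\leq e(\theta)\leq\theta^2/2$ for $\theta\in[0,\pi]$. The shift of the medium is denoted by $T$, and $s_+=\max\{s,0\}$. The letters $c,C$ stand for positive constants that may change from line to line. For standard facts about regular variation we refer to \cite{bgt}.

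\subsection{Fourier transform}
For $\theta\in[0,\pi]$, let
\[
 P_\theta f(y) = \frac{f(y+1)+f(y-1)}{2m_y}+\frac{a_y\cos\theta}{m_y}\,f(y).
\]
This is a self-adjoint contraction on $\ell^2(\Z,m)$, and $\E[e^{i\theta X_n}\ind_{Y_n=y}]=P_\theta^n(0,y)$. Let $\mu_\theta^{y,y'}$ be the spectral measure of $1-P_\theta$ associated with the vectors $\ind_{\{y\}}/m_y$ and $\ind_{\{y'\}}/m_{y'}$. It is a signed measure on $[0,2]$, nonnegative if $y=y'$. By the Cauchy--Schwarz inequality, for $f\geq0$ we have
\begin{equation}\label{eq:cs}
 \int f\,d|\mu_\theta^{0,y}| \leq \left(\int f\,d\mu_\theta^{0,0}\right)^{1/2}\left(\int f\,d\mu_\theta^{y,y}\right)^{1/2}.
\end{equation}
We define
\[
 k_n(\theta,y)=\int(1-s)_+^n\,\mu_\theta^{0,y}(ds).
\]

\begin{lemma}\label{lem:inversion}
For $n\geq1$ we have
\begin{equation}\label{eq:parity}
 P_\theta^n(0,y)/m_y = k_n(\theta,y)+(-1)^{n+y}k_n(\pi-\theta,y).
\end{equation}
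If in addition $n+x+y$ is even, then
\begin{equation}\label{eq:inversion}
 h_n(x,y)=\frac2\pi\int_0^\pi\cos(x\theta)\,k_n(\theta,y)\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $(-1)^y$ is a unitary operator that conjugates $P_\theta$ to $-P_{\pi-\theta}$. Hence $\mu_\theta^{0,y}(B)=(-1)^y\mu_{\pi-\theta}^{0,y}(2-B)$. Splitting the integral $P_\theta^n(0,y)/m_y=\int(1-s)^n\mu_\theta^{0,y}(ds)$ at $s=1$ gives \eqref{eq:parity}. Formula \eqref{eq:inversion} follows by Fourier inversion and the substitution $\theta\mapsto\pi-\theta$ in the second term.
\end{proof}

For $\lambda>0$, we denote
\[
 I(\lambda,\theta)=\int\frac{\mu_\theta^{0,0}(ds)}{(\lambda+s)^2}, \qquad D(\lambda)=\frac1\pi\int_0^\pi I(\lambda,\theta)\,d\theta.
\]
Expanding in powers of $1-s$, we find that
\begin{equation}\label{eq:D-series}
 D(\lambda)=\sum_{n=0}^\infty(1+\lambda)^{-n-2}(n+1)h_n(0).
\end{equation}
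In the other direction, the inequality $(1-s)_+^n\leq2(1+ns)^{-2}$ yields
\begin{equation}\label{eq:k-I}
 k_n(\theta,0)\leq2n^{-2}I(\tfrac1n,\theta), \qquad h_n(0)\leq4n^{-2}D(\tfrac1n).
\end{equation}

\section{Krein strings}\label{sec:strings}

\subsection{Energy of a string}
The material of this section is classical. Lemma~\ref{lem:kac} is a form of the inequalities of I.~S.~Kac, and Lemma~\ref{lem:continuity} is a form of the continuity theorem for strings; see \cite{kasahara,kw}. We include short proofs of the versions that we use.

\begin{definition}
For a locally finite measure $V$ on $\R$, let $w[V]$ be the minimum of
\[
 \mathcal E_V(u)=\frac12\int_\R u'(y)^2\,dy+\int_\R u(y)^2\,V(dy)
\]
over locally absolutely continuous functions $u$ with $u(0)=1$.
\end{definition}

The minimiser exists by lower semicontinuity, and it is unique by strict convexity. Replacing $u(y)$ by the minimum of $u_+$ between $0$ and $y$ does not increase the energy. Therefore the minimiser takes values in $[0,1]$, and on each half-line it is nonincreasing in $|y|$.

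For $L>0$, we define the rescaled measure $V^L(B)=L\,V(LB)$. Then $w[V^L]=L\,w[V]$, and the new minimiser is $u(Ly)$. If $V$ has constant densities $\kappa_+^2/2$ and $\kappa_-^2/2$ on the two half-lines, then the minimiser is $e^{-\kappa_\pm|y|}$ and $w[V]=(\kappa_++\kappa_-)/2$.

\begin{lemma}\label{lem:kac}
For every $r>0$,
\[
 \tfrac18\min\{1/r,\,V([-r,r])\}\leq w[V]\leq 1/r+V((-r,r)).
\]
\end{lemma}

\begin{proof}
The upper bound is given by the test function $(1-|y|/r)_+$. If the minimiser is at least $\frac12$ on $[-r,r]$, then its energy is at least $\frac14V([-r,r])$. Otherwise $\frac12\int u'^2\geq1/(8r)$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Limit theorems}

\begin{lemma}\label{lem:continuity}
If $V_n\to V$ vaguely, then $w[V_n]\to w[V]$, and the minimisers $u_n$ converge to the minimiser $u$ locally uniformly. If $u$ vanishes at $\pm\infty$, the convergence is uniform.
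\end{lemma}

\begin{proof}
Let $v(y)=u(y)(1-|y|/R)_+$. Then $\|v'\|_2\leq\|u'\|_2+\sqrt{2/R}$, $0\leq v\leq u$, and $\mathcal E_{V_n}(v)\to\mathcal E_V(v)$. Letting $R\to\infty$, we get $\limsup w[V_n]\leq w[V]$.

In particular, $u_n'$ is bounded in $L^2$. Every subsequence of $u_n$ thus has a further subsequence that converges locally uniformly, with weakly convergent derivatives. Along it, the limit $\tilde u$ satisfies $\mathcal E_V(\tilde u)\leq\liminf w[V_n]\leq w[V]$. Hence $\tilde u=u$ and $w[V_n]\to w[V]$. The last claim follows from monotonicity.
\end{proof}

The next lemma is a variant of Karamata's Tauberian theorem.

\begin{lemma}\label{lem:tauber}
Let $j\in\{1,2\}$, and let $\mu_n$ be signed measures on $[0,\infty)$ such that $\int(1+s)^{-j}|\mu_n|(ds)$ is bounded. Suppose that $f$ is continuous on $(0,\infty)$, and that for every $t>0$,
\[
 \lim_{n\to\infty}\int\frac{\mu_n(ds)}{(t+s)^j}=\int_0^\infty e^{-tr}r^{j-1}f(r)\,dr,
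\]
the last integral being absolutely convergent. Then $\int(1-s/n)_+^n\,\mu_n(ds)\to f(1)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a subsequential weak-$*$ limit of $(1+s)^{-j}\mu_n(ds)$ on the compact interval $[0,\infty]$. Then
\[
 \mu(\{\infty\})+\int_{[0,\infty)}\left(\frac{1+s}{t+s}\right)^j\mu(ds)=\int_0^\infty e^{-tr}r^{j-1}f(r)\,dr.
\]
Letting $t\to\infty$, we see that $\mu(\{\infty\})=0$. By uniqueness of the Laplace transform, $f(r)=\int e^{-rs}(1+s)^j\mu(ds)$. It remains to note that $(1-s/n)_+^n(1+s)^j$ converges uniformly to $e^{-s}(1+s)^j$.
\end{proof}

\section{Green functions}\label{sec:green}

The medium in this section is arbitrary, and all constants are absolute.

\subsection{The recurrence}
For $\lambda\in(0,1]$ and $\theta\in[0,\pi]$, let $V_{\lambda,\theta}$ be the measure on $\Z$ with masses
\[
 V_y=\lambda m_y+e(\theta)a_y.
\]
We write $W=W(\lambda,\theta)=w[V_{\lambda,\theta}]$, and we denote the minimiser by $u=u_{\lambda,\theta}$.

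\begin{lemma}\label{lem:green}
We have
\begin{gather}
 \int\frac{\mu_\theta^{0,y}(ds)}{\lambda+s}=\frac{u(y)}{W}, \qquad I(\lambda,\theta)=\frac1{W^2}\sum_y m_yu(y)^2, \label{eq:green}\\
 u(y)\leq e^{-\sqrt\lambda|y|}\quad(y\in\Z), \qquad W\geq\sqrt\lambda, \label{eq:decay}\\
 I(\lambda,\theta)\leq\frac1{\lambda W}, \qquad I(\lambda,\theta)\leq\frac{2}{\sqrt\lambda\,W^2}+\frac1{(\lambda+e(\theta))W}. \label{eq:I}
\end{gather}
\end{lemma}

\begin{proof}
The minimiser is affine between consecutive integers, and it belongs to $\ell^2(\Z,m)$. Its Euler--Lagrange equation is the recurrence
\begin{equation}\label{eq:recurrence}
 (1+V_y)u(y)-\tfrac12\bigl(u(y+1)+u(y-1)\bigr)=W\ind_{\{0\}}(y);
\end{equation}
the constant on the right is identified by multiplying by $u(y)$ and summing. The left-hand side equals $m_y(\lambda+1-P_\theta)u(y)$. Thus $u/W=(\lambda+1-P_\theta)^{-1}(\ind_{\{0\}}/m_0)$, which gives \eqref{eq:green}.

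Since $\cosh\sqrt\lambda\leq1+\lambda\leq1+V_y$, the function $e^{-\sqrt\lambda|y|}$ is a supersolution of \eqref{eq:recurrence} for $y\neq0$. By the maximum principle it dominates $u$. Now \eqref{eq:recurrence} at $y=0$ gives $W\geq1+\lambda-e^{-\sqrt\lambda}\geq\sqrt\lambda$.

Finally, by the definition of the energy,
\begin{equation}\label{eq:energy}
 \lambda\sum_y m_yu(y)^2\leq W, \qquad (\lambda+e(\theta))\sum_y a_yu(y)^2\leq W.
\end{equation}
Moreover, $\sum_yu(y)^2\leq\coth\sqrt\lambda\leq2/\sqrt\lambda$ and $m_y=1+a_y$. This proves \eqref{eq:I}.
\end{proof}

Applying the lemma to a shifted medium and using \eqref{eq:cs}, we obtain
\begin{equation}\label{eq:universal}
 \int\frac{\mu_\theta^{y,y}(ds)}{\lambda+s}\leq\frac1{\sqrt\lambda}, \qquad \int\frac{|\mu_\theta^{0,y}|(ds)}{\lambda+s}\leq\frac1{\sqrt\lambda}.
\end{equation}

\subsection{Integration over frequencies}
Recall the function $\zeta$ from \eqref{eq:notation}. By Lemma~\ref{lem:kac}, for every $r>0$,
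\begin{equation}\label{eq:level}
 e(\theta)\,rS(r)\geq1 \quad\text{implies}\quad 1/W(\lambda,\theta)\leq8r.
\end{equation}

\begin{lemma}\label{lem:layer}
For every $R>0$,
\[
 \int_0^\pi\min\{1/W(\lambda,\theta),\,8R\}^2\,d\theta\leq C\int_0^R\zeta(r)\,dr.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:level}, the set of $\theta\in[0,\pi]$ with $1/W>8r$ has measure at most
\[
 \pi\min\{1,(2rS(r))^{-1/2}\}\leq2\pi\zeta(r)/r.
\]
The integral in the lemma equals $128\int_0^Rr\,|\{1/W>8r\}|\,dr$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:two-sided}
If $L\geq1$ and $\lambda=L^{-2}$, then
\[
 c\,\zeta(L)-1\leq\lambda D(\lambda)\leq C+\frac CL\int_0^L\zeta(r)\,dr.
\]
\end{lemma}

\begin{proof}
We have $1/W\leq L$ by \eqref{eq:decay}. The upper bound follows from the second inequality in \eqref{eq:I}, Lemma~\ref{lem:layer} and the estimate $\int_0^\pi(\lambda+e(\theta))^{-1}d\theta\leq CL$.

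If $S(L)>L$, then $\zeta(L)<1$ and the lower bound is trivial. Suppose that $S(L)\leq L$ and $\theta\leq\zeta(L)/L$. By Lemma~\ref{lem:kac},
\[
 W\leq1/L+\lambda(2L+1+S(L))+\tfrac12\theta^2S(L)\leq6/L.
\]
Hence $(1-u(y))^2\leq2W|y|\leq12|y|/L$, and so $u(y)\geq\frac12$ for $|y|\leq L/48$. By \eqref{eq:green}, $I(\lambda,\theta)\geq cL^3$. Integrating over $\theta\in[0,\zeta(L)/L]$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The local limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
The argument has three steps. Here constants may depend on the medium.

\textit{Step 1.} We claim that for $\lambda\in(0,1]$ and $\theta\in(0,\pi]$,
\begin{equation}\label{eq:cube}
 I(\lambda,\theta)\leq C\theta^{-3}.
\end{equation}
By \eqref{eq:heyde}, there is $r_0$ such that $S(r)\geq cr$ for $r\geq r_0$. Lemma~\ref{lem:kac} with $r=\pi r_0/\theta$ gives $W\geq c\theta$.

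Again by \eqref{eq:heyde}, for every integer $r\geq0$ and for both signs,
\[
 r+1\leq C\Bigl(1+\sum_{y=0}^ra_{\pm y}\Bigr).
\]
Multiply this by $u(\pm r)^2-u(\pm(r+1))^2$, which is nonnegative, and sum over $r$. Since $u(0)=1$ and $u$ vanishes at infinity, we get
\[
 \sum_yu(y)^2\leq C\Bigl(1+\sum_ya_yu(y)^2\Bigr).
\]
Together with \eqref{eq:green} and \eqref{eq:energy}, this yields $I\leq C(W^{-2}+\theta^{-2}W^{-1})\leq C\theta^{-3}$.

Now take $\lambda=1/n$. Since $(1-s)_+^n\leq\lambda/(\lambda+s)$, inequalities \eqref{eq:universal} show that $|k_n(\theta,y)|$ and $\int(1-s)_+^n\mu_\theta^{y,y}(ds)$ are at most $n^{-1/2}$. By \eqref{eq:cs}, \eqref{eq:k-I} and \eqref{eq:cube}, we also have $|k_n(\theta,y)|\leq Cn^{-5/4}\theta^{-3/2}$. Therefore,
\begin{equation}\label{eq:domination}
 \sup_y\sqrt n\,|k_n(\xi/\sqrt n,y)|\leq C\min\{1,\xi^{-3/2}\}, \qquad 0<\xi\leq\pi\sqrt n.
\end{equation}

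\textit{Step 2.} Fix $\xi>0$, let $\theta_n=\xi/\sqrt n$, and let $y_n/\sqrt n\to\eta\in[-\infty,\infty]$ along a subsequence. For $t>0$, condition \eqref{eq:heyde} implies that $V_{t/n,\theta_n}$, rescaled by $L=\sqrt n$, converges vaguely to $\frac12\kappa^2\,dy$, where
\[
 \kappa=\sqrt{2\gamma t+(\gamma-1)\xi^2}.
\]
Let $\mu_n$ be the image of $\sqrt n\,\mu_{\theta_n}^{0,y_n}$ under $s\mapsto ns$. By \eqref{eq:green} and Lemma~\ref{lem:continuity},
\[
 \int\frac{\mu_n(ds)}{t+s}=\frac{u_{t/n,\theta_n}(y_n)}{\sqrt n\,W(t/n,\theta_n)}\longrightarrow\frac{e^{-\kappa|\eta|}}{\kappa}.
\]
The limit is the Laplace transform, in the variable $r$, of
\[
 f_{\xi,\eta}(r)=\frac1{\sqrt{2\pi\gamma r}}\exp\left(-\frac{\gamma\eta^2}{2r}-\frac{(\gamma-1)\xi^2r}{2\gamma}\right).
\]
Both functions are zero if $\eta=\pm\infty$. By \eqref{eq:universal}, $\int(1+s)^{-1}|\mu_n|(ds)\leq1$. Lemma~\ref{lem:tauber} thus gives $\sqrt n\,k_n(\theta_n,y_n)\to f_{\xi,\eta}(1)$. Since the subsequence and $y_n$ were arbitrary,
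\begin{equation}\label{eq:pointwise}
 \sup_y\bigl|\sqrt n\,k_n(\xi/\sqrt n,y)-f_{\xi,y/\sqrt n}(1)\bigr|\longrightarrow0.
\end{equation}

\textit{Step 3.} We substitute $\theta=\xi/\sqrt n$ in \eqref{eq:inversion}. By \eqref{eq:domination}, \eqref{eq:pointwise} and dominated convergence,
\[
 nh_n(x,y)=\frac2\pi\int_0^\infty\cos(x\xi/\sqrt n)\,f_{\xi,y/\sqrt n}(1)\,d\xi+o(1),
\]
uniformly over $(x,y)$ with $n+x+y$ even. Evaluating the Gaussian integral proves the theorem.
\end{proof}

\subsection{Regularly varying media}
We first define the constant in Theorem~\ref{thm:regular}. If $\alpha=0$, let $A=\delta_0$. If $\alpha>0$, let $A$ be the measure with density $\alpha\rho y^{\alpha-1}$ for $y>0$ and $\alpha(1-\rho)|y|^{\alpha-1}$ for $y<0$. Put $M=(1-\tau)\,dy+\tau A$ and $w(t,\xi)=w[tM+\frac12\xi^2A]$. Then
\begin{equation}\label{eq:constant}
 C(\alpha,\rho,\tau)=\frac{2C_0}{\Gamma(2-\beta)}, \qquad\text{where}\qquad C_0=\frac1\pi\int_0^\infty\frac{\partial_tw(1,\xi)}{w(1,\xi)^2}\,d\xi.
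\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For small $\lambda>0$, let
\[
 L=L(\lambda)=\inf\{r\geq1:\lambda r(r+S(r))\geq1\}, \qquad \theta_\lambda=(LS(L))^{-1/2}.
\]
The product $\lambda L(L+S(L))$ is at least $1$, and it tends to $1$ as $\lambda\to0$. Hence, for small $\lambda$,
\begin{equation}\label{eq:scales}
 \lambda L^2\leq2, \qquad \lambda\leq2\theta_\lambda^2, \qquad 1/W(\lambda,\theta)\leq8L,
\end{equation}
where the last bound follows from Lemma~\ref{lem:kac}. Furthermore, $\theta_\lambda\to0$ and $\zeta(L)\sim L\theta_\lambda$. The function $\zeta$ is regularly varying with index $\frac12(1-\alpha)$, and $L(\lambda)$ is regularly varying at zero with index $-1/(1+\max\{\alpha,1\})$. Thus $\zeta(L(\lambda))$ is regularly varying at zero with index $\beta-1$.

\textit{Step 1.} Fix $t,\xi>0$. By our assumptions, the measures $V_{t\lambda,\xi\theta_\lambda}$, rescaled by $L$, converge vaguely to $tM+\frac12\xi^2A$. By \eqref{eq:green} and Lemma~\ref{lem:continuity},
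\[
 \frac1L\int\frac{\mu^{0,0}_{\xi\theta_\lambda}(ds)}{t\lambda+s}=\frac1{LW(t\lambda,\xi\theta_\lambda)}\longrightarrow\frac1{w(t,\xi)}.
\]
The left-hand sides are holomorphic and locally uniformly bounded in the half-plane $\operatorname{Re}t>0$. By Vitali's theorem, $1/w(\cdot,\xi)$ is analytic and the derivatives converge. At $t=1$ this gives
\begin{equation}\label{eq:I-limit}
 \frac{\lambda I(\lambda,\xi\theta_\lambda)}{L}\longrightarrow\frac{\partial_tw(1,\xi)}{w(1,\xi)^2}.
\end{equation}
The limit is positive, because $w(\cdot,\xi)$ is concave and, by Lemma~\ref{lem:kac}, tends to infinity. By \eqref{eq:I} and \eqref{eq:scales}, the left-hand side of \eqref{eq:I-limit} is at most $8$.

\textit{Step 2.} We show that high frequencies are negligible. Fix $\delta\in(0,1)$ and put $K=\pi\delta^{-(1+\alpha)/2}$. For $\theta\geq K\theta_\lambda$ and small $\lambda$ we have
\[
 e(\theta)\,\delta L\,S(\delta L)\geq2\delta^{-\alpha}S(\delta L)/S(L)\geq1,
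\]
so $1/W\leq8\delta L$ by \eqref{eq:level}. From \eqref{eq:I}, \eqref{eq:scales} and Lemma~\ref{lem:layer} we get
\[
 \lambda\int_{K\theta_\lambda}^\pi I(\lambda,\theta)\,d\theta\leq C\sqrt\lambda\int_0^{\delta L}\zeta(r)\,dr+\frac{C\lambda L}{K\theta_\lambda}.
\]
The second term is at most $C\zeta(L)/K$. If $\alpha<3$, then by Karamata's integral theorem
\[
 \int_0^{\delta L}\zeta(r)\,dr\sim\frac{2}{3-\alpha}\,\delta^{(3-\alpha)/2}L\zeta(L),
\]
and so the first term is at most $C\delta^{(3-\alpha)/2}\zeta(L)$ for small $\lambda$. If $\alpha\geq3$, then $\zeta(r)=O(r^{-1/2})$, and the first term is $O(\theta_\lambda\sqrt L)=o(\zeta(L))$. In both cases,
\[
 \lim_{\delta\to0}\ \limsup_{\lambda\to0}\ \frac{\lambda}{\zeta(L)}\int_{K\theta_\lambda}^\pi I(\lambda,\theta)\,d\theta=0.
\]
Combining this with Step~1, we conclude that $0<C_0<\infty$ and
\begin{equation}\label{eq:D-limit}
 \lambda D(\lambda)\sim C_0\,\zeta(L(\lambda)).
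\end{equation}

\textit{Step 3.} Let $\nu=\frac1\pi\int_0^\pi\mu_\theta^{0,0}\,d\theta$, and let $\mu_n$ be the image of $n\nu/\zeta(L_n)$ under $s\mapsto ns$. Since $L_n=L(1/n)$, formula \eqref{eq:D-limit} implies that
\[
 \int\frac{\mu_n(ds)}{(t+s)^2}=\frac{D(t/n)}{n\zeta(L_n)}\longrightarrow C_0t^{\beta-2}.
\]
We apply Lemma~\ref{lem:tauber} with $j=2$ and $f(r)=C_0r^{-\beta}/\Gamma(2-\beta)$. For even $n$, \eqref{eq:inversion} gives $h_n(0)=2\int(1-s)_+^n\nu(ds)$. Hence $nh_n(0)/\zeta(L_n)\to2f(1)$, as claimed.
\end{proof}

\subsection{Random media}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the ergodic theorem, almost every medium satisfies \eqref{eq:heyde}. Put $b=2\pi\sqrt{\gamma-1}$. By Theorem~\ref{thm:llt}, almost surely,
\begin{equation}\label{eq:quenched}
 nh_{2n}(0)\longrightarrow1/b.
\end{equation}
We prove (a) in the first three steps, and (b) in the last one.

\textit{Step 1.} For $\lambda\in(0,1)$, let
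\[
 G(\lambda)=\sum_{n=0}^\infty\frac{h_n(0)}{(1+\lambda)^{n+1}}=\frac1\pi\int_0^\pi\frac{d\theta}{W(\lambda,\theta)}, \qquad F_\lambda=\frac{\log(1/\lambda)}{G(\lambda)}.
\]
By \eqref{eq:quenched}, $F_\lambda\to b$ almost surely as $\lambda\to0$. We claim that $\sup_\lambda F_\lambda$ is integrable.

Let $m^*=\sup_{r\geq1}r^{-1}\sum_{|y|\leq r}m_y$. By the maximal ergodic inequality, $\PP(m^*>t)\leq C\gamma/t$, so $\sqrt{m^*}$ is integrable. With $\sigma^2=\lambda+\theta^2$ we have $V_y\leq\sigma^2m_y$. The upper bound of Lemma~\ref{lem:kac} with $r=\max\{1,1/(\sigma\sqrt{m^*})\}$ gives
\[
 W\leq2\sigma\sqrt{m^*}+\sigma^2m_0.
\]
Thus $W\leq3\theta(\sqrt{m^*}+m_0)$ for $\sqrt\lambda\leq\theta\leq1$. Integrating $1/W$ over this interval, we obtain
\[
 F_\lambda\leq6\pi(\sqrt{m^*}+m_0),
\]
which proves the claim. By dominated convergence, the random variables
\[
 \Delta_\varepsilon=\sup_{0<\lambda\leq\varepsilon}|F_\lambda-b|
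\]
satisfy $\EE\Delta_\varepsilon\to0$ as $\varepsilon\to0$.

\textit{Step 2.} Let $H_z$ be the hitting time of $z$, with $H_0=0$, and let
\[
 \Phi(\lambda)=\sum_{z\in\Z^2}\E(1+\lambda)^{-H_z}=\sum_{n=0}^\infty(1+\lambda)^{-n}\,\E(R_n-R_{n-1}),
\]
where $R_{-1}=0$. By the strong Markov property, for $z=(x,y)$,
\[
 \sum_{n=0}^\infty\frac{h_n(z)}{(1+\lambda)^{n+1}}=\E(1+\lambda)^{-H_z}\cdot G(\lambda)\circ T^y.
\]
By \eqref{eq:green}, the sum of the left-hand side over $x$ equals $u_{\lambda,0}(y)/W(\lambda,0)$. Therefore,
\begin{equation}\label{eq:range}
 \lambda\log(1/\lambda)\,\Phi(\lambda)=\sum_yg_\lambda(y)\,F_\lambda\circ T^y, \qquad g_\lambda(y)=\frac{\lambda\,u_{\lambda,0}(y)}{W(\lambda,0)}.
\end{equation}
By \eqref{eq:decay}, we have the deterministic bound
\begin{equation}\label{eq:weights}
 0\leq g_\lambda(y)\leq\sqrt\lambda\,e^{-\sqrt\lambda|y|}.
\end{equation}
The measures $V_{\lambda,0}$, rescaled by $\lambda^{-1/2}$, converge vaguely to $\gamma\,dy$. Lemma~\ref{lem:continuity} and \eqref{eq:weights} show that
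\[
 \sum_yg_\lambda(y)\longrightarrow\frac1{\sqrt{2\gamma}}\int_\R e^{-\sqrt{2\gamma}|y|}\,dy=\frac1\gamma
\]
almost surely and boundedly.

\textit{Step 3.} We now use the argument of Maker's ergodic theorem \cite{maker}. For $\lambda\leq\varepsilon$,
\[
 \Bigl|\sum_yg_\lambda(y)\,(F_\lambda\circ T^y-b)\Bigr|\leq\sqrt\lambda\sum_ye^{-\sqrt\lambda|y|}\,\Delta_\varepsilon\circ T^y.
\]
The right-hand side is an Abel mean. By the ergodic theorem, it converges to $2\,\EE\Delta_\varepsilon$ as $\lambda\to0$, almost surely and in $L^1$. Letting $\varepsilon\to0$ along a sequence, we deduce from \eqref{eq:range} that
\[
 \lambda\log(1/\lambda)\,\Phi(\lambda)\longrightarrow b/\gamma
\]
almost surely and in $L^1$. The coefficients of $\Phi$ are nonnegative. Karamata's Tauberian theorem for power series \cite[Corollary~1.7.3]{bgt}, applied to $\Phi$ and to $\EE\Phi$, gives both parts of (a).

\textit{Step 4.} By \eqref{eq:quenched}, the nonnegative variables $n\,\P(Z_{2n}=0)=m_0nh_{2n}(0)$ converge almost surely to $m_0/b$, whose mean is $\gamma/b$. By Scheffé's lemma, \eqref{eq:shuler2} is therefore equivalent to uniform integrability of the family
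\begin{equation}\label{eq:family}
 m_0(n+1)h_n(0), \qquad n\geq0.
\end{equation}
Recall that uniform integrability is preserved under taking averages, and note that $\zeta(r)\leq1$ for $r\leq1$.

If the variables $m_0\zeta(L)$ are uniformly integrable, then so are the variables $m_0\lambda D(\lambda)$, $\lambda\in(0,1]$, by the upper bound in Lemma~\ref{lem:two-sided}. By \eqref{eq:k-I}, so is the family \eqref{eq:family}.

Conversely, by \eqref{eq:D-series}, $m_0\lambda D(\lambda)$ is a combination of the variables \eqref{eq:family} with nonnegative weights of total mass at most one. If the family \eqref{eq:family} is uniformly integrable, then the lower bound in Lemma~\ref{lem:two-sided} shows that the variables $m_0\zeta(L)$ are uniformly integrable too. This proves (b).
\end{proof}

\begin{remark}
If $m_0$ is bounded, as in Shuler's model, then the condition in (b) also gives the averaged local limit theorem. Indeed, by \eqref{eq:inversion}, \eqref{eq:cs} and \eqref{eq:k-I},
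\[
 nh_n(x,y)\leq\tfrac2n\bigl(D(\tfrac1n)+D(\tfrac1n)\circ T^y\bigr).
\]
By stationarity, the variables $nh_n(z)$ are uniformly integrable jointly in $n$ and $z$. Hence Theorem~\ref{thm:llt} remains true with $\P(Z_n=(x,y))/m_y$ replaced by $\EE\,\P(Z_n=(x,y))/\gamma$.
\end{remark}

\section{Discussion and examples}\label{sec:discussion}

\subsection{Necessity of Heyde's condition}\label{sec:converse}
Suppose that $Y_n/\sqrt n$ converges in law to a centred normal variable $N$ with variance $1/\gamma$, where $\gamma\in(1,\infty)$. We verify \eqref{eq:heyde}. The discrete Tanaka formula gives
\[
 \ell_n(y):=\frac1{m_y}\sum_{k<n}\P(Y_k=y)=\E|Y_n-y|-|y|.
\]
Since $\E Y_n^2\leq n$, the difference $\ell_n(y)/\sqrt n-\ell(y/\sqrt n)$ tends to zero uniformly in $y$. Here $\ell(\eta)=\E|N-\eta|-|\eta|$ is continuous and positive. On the other hand, the measures
\[
 \frac1n\sum_{k<n}\P(Y_k/\sqrt n\in\cdot\,)=\sum_y\frac{\ell_n(y)}{\sqrt n}\,\frac{m_y}{\sqrt n}\,\delta_{y/\sqrt n}
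\]
converge weakly to $\int_0^1\P(\sqrt tN\in\cdot\,)\,dt$. By Tanaka's formula for Brownian motion, this limit is $\gamma\ell(\eta)\,d\eta$. Dividing by $\ell$, we find that $n^{-1/2}\sum_ym_y\delta_{y/\sqrt n}\to\gamma\,d\eta$ vaguely, which is \eqref{eq:heyde}.

\subsection{Stenlund's condition}
The technical condition used in \cite{stenlund,cf2} is
\begin{equation}\label{eq:stenlund}
 \sup_{n\geq0}\ \sup_{N\geq n}\ \sqrt n\sum_{j=n}^N\bigl(\P(Y_{2j+2}=0)-\P(Y_{2j+1}=0)\bigr)<\infty.
\end{equation}
On the basis of simulations, Stenlund suggested that it may be equivalent to aperiodicity of $Y_n$; see Remark~3 in \cite{cf2}. This is true, with no other assumption on the medium.

If all $a_y$ vanish, then \eqref{eq:stenlund} clearly fails. Otherwise $W(\lambda,\pi)\geq c$ by Lemma~\ref{lem:kac}. Then \eqref{eq:I} gives $I(\lambda,\pi)\leq C/\sqrt\lambda$, and \eqref{eq:k-I} gives $k_j(\pi,0)\leq Cj^{-3/2}$. By \eqref{eq:parity},
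\[
 \P(Y_j=0)=m_0k_j(0,0)+(-1)^jm_0k_j(\pi,0),
\]
and $k_j(0,0)$ is nonincreasing in $j$. The sum in \eqref{eq:stenlund} is therefore at most $m_0\sum_{j>2n}k_j(\pi,0)=O(n^{-1/2})$.

\subsection{Explicit examples}

\begin{example}[Shuler's model with renewal rows]\label{ex:renewal}
Let $a_y\in\{0,1\}$. Then $\zeta(L)=L$ if $S(L)=0$, $\zeta(L)\leq\sqrt L$ if $S(L)\geq1$, and $\zeta(L)\leq\varepsilon^{-1/2}$ if $S(L)>\varepsilon L$. By Theorem~\ref{thm:main}(b), the condition
\begin{equation}\label{eq:hole}
 \PP(S(L)=0)=o(1/L)
\end{equation}
is necessary for \eqref{eq:shuler2}. It is sufficient if, in addition, $\PP(S(L)\leq\varepsilon L)=o(L^{-1/2})$ for some $\varepsilon>0$.

Now let $\{y:a_y=1\}$ be a stationary renewal process whose gaps are distributed as $J$, with $\EE J=1/q$. A given block of $k$ rows is empty with probability $q\,\EE(J-k)_+$. Hence \eqref{eq:hole} is equivalent to
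\begin{equation}\label{eq:gap}
 \PP(J>L)=o(L^{-2}).
\end{equation}
Assume \eqref{eq:gap}, and let $\varepsilon=q/4$. If $S(L)\leq\varepsilon L$, then either $[0,L/2]$ contains no renewal, or the $\lfloor\varepsilon L\rfloor+1$ gaps that follow the first nonnegative renewal add up to more than $L/2$. The first event has probability $o(1/L)$. Since $\EE J^{7/4}<\infty$, the second one has probability $O(L^{-3/4})$ by the von Bahr--Esseen inequality \cite{vbe}.

Thus \eqref{eq:shuler2} is equivalent to \eqref{eq:gap}, while \eqref{eq:shuler3} holds for every gap distribution with finite mean.
\end{example}

\begin{example}[Generalised combs]
If $\alpha=0$, then $w(t,\xi)=\sqrt{2t}+\xi^2/2$ and $C_0=2^{-11/4}$. For even $n$, Theorem~\ref{thm:regular} gives
\[
 \P(Z_n=0)\sim\frac{2^{1/4}m_0}{\Gamma(\frac14)\,n^{3/4}\sqrt{S(\sqrt n)}}.
\]
For the usual comb, $m_0=2$ and $S=1$, and we recover the formula in \cite{woess}.
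\end{example}

\begin{example}[Two half-planes]
If $\alpha=1$, then $w(r^2t,r\xi)=rw(t,\xi)$, so the integrand in \eqref{eq:constant} equals $\frac12\partial_\xi(\xi/w(1,\xi))$. It follows that
\[
 C(1,\rho,\tau)=\frac{2}{\pi(\sqrt\rho+\sqrt{1-\rho})}.
\]
In particular, suppose that the two limits in \eqref{eq:heyde} are finite numbers $\gamma_+$ and $\gamma_-$, not both equal to $1$. Then
\[
 \P(Z_{2n}=0)\sim\frac{m_0}{\pi n\bigl(\sqrt{\gamma_+-1}+\sqrt{\gamma_--1}\bigr)}.
\]
For $\gamma_+=\gamma_-$ this is the formula of \cite{cf2}. For the half-plane half-comb of \cite{cf1} it equals $2/(\pi n)$.
\end{example}

\begin{example}[Transient media]
If $\alpha>1$, then $M=A$. With $\sigma=1/(1+\alpha)$, scaling gives $w(t,\xi)=(t+\xi^2/2)^\sigma w[A]$, and the minimiser for $A$ is expressed through the Bessel function $K_\sigma$. We find that
\[
 C(\alpha,\rho,1)=\frac{\sqrt{2/\pi}}{\Gamma(\sigma)\,w[A]}, \qquad w[A]=\frac{\Gamma(1-\sigma)}{2\Gamma(1+\sigma)}\,(2\alpha\sigma^2)^\sigma\bigl(\rho^\sigma+(1-\rho)^\sigma\bigr).
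\]
\end{example}

Finally, Theorem~\ref{thm:regular} and the Darling--Kac theorem \cite{dk} determine the limit law of the number of visits to the origin, divided by its mean. For $0\leq\alpha<1$ it is the Mittag-Leffler law of index $\frac14(1-\alpha)$ with mean one. Under \eqref{eq:heyde} it is the standard exponential law.

\end{document}
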